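\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newenvironment{informal}[1]
  {\par\medskip\noindent{\bf Theorem #1, informal statement.~}}{\par\medskip}

\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\val}{\mathrm{x}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Approximate CEEI is Hard\\ at Every Constant Budget Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budish's approximate competitive equilibrium from equal incomes (A-CEEI) allocates indivisible goods, such as seats in courses, by giving agents budgets between $1$ and $1+\beta$ and nearly clearing the market. It exists for every $\beta>0$, and computing it is known to be $\PPAD$-complete when $\beta$ is a sufficiently small constant. We show that the problem is $\PPAD$-complete for \emph{every} constant $\beta>0$, however large, even if no bundle has more than three courses. We also locate the exact boundary of tractability. If every student ranks at most $L\ge2$ bundles, the problem is $\PPAD$-complete for constant $0<\beta<L-1$, and solvable in polynomial time for $\beta\ge L-1$.
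\end{abstract}

\section{Introduction}

A school has to divide the seats in its courses among students who care about whole schedules, and it does not want to charge real money. A classical answer is to hand out equal budgets of artificial currency and look for prices at which supply meets demand. This is competitive equilibrium from equal incomes, or CEEI \citep{Foley67,Varian74}. Since seats are indivisible, such prices need not exist. \citet{Budish11} restored existence with two concessions:
\begin{description}
\item[Clearing error] Enrollments may deviate from capacities by a vector of length $\alpha$.
\item[Budget inequality] Budgets may lie anywhere between $1$ and $1+\beta$.
\end{description}
With $M$ courses and schedules of at most $k$ courses, he showed that $\alpha=\sqrt{kM/2}$ and any $\beta>0$ suffice. The resulting notion, A-CEEI, is the basis of course allocation systems in current use \citep{BCKO17,BGORZ23}.

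Budish's argument rests on a fixed-point theorem, and \citet{OPR} proved that finding the equilibrium it promises is $\PPAD$-complete when $\beta$ is polynomially small. \citet[Corollary~5]{Rub18} extended this to a small, unspecified constant $\beta$, which to our knowledge is the best previous bound. Later work strengthened the hardness in other directions. \citet{BGORZ23} showed that it holds for the preference language used in practice. \citet{BPR16} showed that it holds for near-optimal Gini index, assuming the PCP conjecture for $\PPAD$; a proof of that conjecture was recently announced \citep{OpenAI26}, but we will not need it.

The reduction behind the bounds on $\beta$ stores numbers in prices, and each of its gates is accurate only to within about $\beta$. It therefore says nothing once one budget may be twice another. This leaves an attractive way out. Perhaps an algorithm that may make some students twice, or a thousand times, as rich as others can always clear the market quickly. Our main result closes this route.

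\begin{informal}{\ref{thm:hard}}
Finding an A-CEEI is $\PPAD$-complete for every constant $\beta>0$. This holds if bundles have at most three courses. It also holds if students rank at most $L$ bundles each, for any fixed $L>1+\beta$.
\end{informal}

The bound on $L$ is exactly right.

\begin{informal}{\ref{thm:alg}}
If students rank at most $L\ge2$ bundles each, an A-CEEI with $1+\beta=L$ can be found in polynomial time.
\end{informal}

Thus, unless every problem in $\PPAD$ can be solved in polynomial time, the smallest budget ratio that an efficient algorithm can guarantee equals the length of the preference lists.

\section{The Course Allocation Problem}

We use the model of \citet{Budish11}, with preferences written out explicitly as in \citet{OPR}.

\begin{defn}
An \emph{economy} has $M$ courses and $N$ students. Course $c$ has an integer capacity $q_c$. Each student has a \emph{list} of distinct nonempty bundles (sets of courses), in decreasing order of preference. She may always take the empty bundle, which she ranks last and which does not count toward the length of her list. The largest size of a listed bundle is denoted by $k$.
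\end{defn}

Prices $p$ are nonnegative. We write $p(c)$ for the price of a course and $p(B)=\sum_{c\in B}p(c)$ for the price of a set of courses. The \emph{enrollment} of a course is the number of students whose assigned bundle contains it.

\begin{defn}
Let $z_c$ be the enrollment of $c$ minus $q_c$ if $p(c)>0$, and the positive part of this difference if $p(c)=0$. The \emph{clearing error} is $\|z\|_2$.
\end{defn}

\begin{defn}
An \emph{$(\alpha,\beta)$-CEEI} consists of prices, budgets $b_i\in[1,1+\beta]$, and an assignment with clearing error at most $\alpha$, in which each student $i$ receives her favorite bundle among those of price at most $b_i$.
\end{defn}

\begin{thm}[\citealp{Budish11}]
Every economy has a $(\sqrt{kM/2},\beta)$-CEEI, for every $\beta>0$.
\end{thm}

\subsection*{Total Functions and PPAD}
Because a solution always exists, the appropriate notion of intractability is completeness for a class of total search problems. The class $\PPAD$ \citep{Pap94} captures the difficulty of finding Brouwer fixed points and Nash equilibria. The only fact about it that our reduction uses is the completeness of the problem \textsc{Pure-Circuit}, stated below.

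\section{A-CEEI is $\PPAD$-Complete for Every Constant $\beta$}
\label{sec:hard}

\begin{thm}\label{thm:hard}
Fix any $\beta>0$. Computing a $(\sqrt{kM/2},\beta)$-CEEI is $\PPAD$-complete under either of the following restrictions:
\begin{enumerate}
\item[(a)] lists have length at most $L$, where $L$ is any fixed integer with $L>1+\beta$;
\item[(b)] bundles have at most three courses.
\end{enumerate}
In both cases the hard instances have bundle sizes and list lengths bounded by constants.
\end{thm}

\subsubsection*{Membership in $\PPAD$}
\citet[Appendix~A]{OPR} prove that, given explicit lists and any $\beta>0$, computing a $(\sqrt{kM/2},\beta)$-CEEI is in $\PPAD$. It remains to prove hardness.

\subsubsection*{The problem \textsc{Pure-Circuit}}

\begin{defn}[\citealp{DFHM}]
An instance of \textsc{Pure-Circuit} is a set $V$ of nodes and a set of gates, such that each node is the output of exactly one gate. Cycles are allowed. The task is to find $\val\colon V\to\{0,1,\bot\}$ satisfying all the gates, which are of two types.
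\begin{itemize}
\item NOR, with inputs $u,v$ and output $w$. If $\val[u]=\val[v]=0$ then $\val[w]=1$. If $\val[u]=1$ or $\val[v]=1$ then $\val[w]=0$.
\item PURIFY, with input $u$ and outputs $v,w$. At least one of $\val[v],\val[w]$ is in $\{0,1\}$. If $\val[u]\in\{0,1\}$ then $\val[v]=\val[w]=\val[u]$.
\end{itemize}
\end{defn}

\citet{DFHM} prove that this problem is $\PPAD$-complete. It is convenient to have only inverting gates. Define SPLIT like PURIFY, except that $\val[u]\in\{0,1\}$ forces $\val[v]=\val[w]=1-\val[u]$. A PURIFY gate is simulated by a NOR gate with both inputs equal to $u$, whose output is a new node feeding a SPLIT gate. From now on a \emph{circuit} consists of NOR and SPLIT gates.

\subsubsection*{Overview of the Reduction}

Let $R\ge1+\beta$. A price between $1$ and $R$ tells us nothing about who can afford it, so we rely only on the following consequences of equilibrium.

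\begin{defn}
Prices and an assignment of a listed or empty bundle to each student form an \emph{$(\alpha,R)$-relaxed equilibrium} if:
\begin{enumerate}
\item[(E1)] nobody receives a bundle of price greater than $R$;
\item[(E2)] if a bundle on a student's list has price at most $1$, she receives that bundle or one that she prefers;
\item[(E3)] each course $c$ has enrollment at most $q_c+\alpha$, and at least $q_c-\alpha$ if $p(c)>0$.
\end{enumerate}
\end{defn}

Every $(\alpha,\beta)$-CEEI is an $(\alpha,R)$-relaxed equilibrium. Both parts of Theorem~\ref{thm:hard} will follow from the next statement, in which a \emph{group} is a set of students with the same list.

\begin{prop}\label{prop:main}
Fix an integer $L\ge2$ and a rational $R$ with $1\le R<L$. Given a circuit and a positive integer $\alpha$ in unary, one can construct in polynomial time an economy $\cE(\alpha)$, with lists of length at most $L$ and bundles of size at most a constant $k_0$, such that a solution of the circuit can be computed in polynomial time from the prices of any $(\alpha,R)$-relaxed equilibrium.

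The students are divided into groups. The courses, the number of groups and their lists do not depend on $\alpha$. The size of each group is proportional to $\alpha$ and is at least $2\alpha$.
\end{prop}

Evaluating a gate with (E1)--(E3) is not difficult, provided that its output courses are much smaller than its input courses. The difficulty is to close the cycles of the circuit, which requires small courses to control the prices of large ones.

Our gadget for doing so is allowed to fail. However, it can only fail by leaving a noticeable price on a course that certain students must be able to buy. We attach a fresh copy of the circuit to every place where a failure may occur, which produces a tree of copies. If every copy fails, we can follow the failures down the tree, and their prices add up in a single bundle. A list of length $L$ lets this total grow to almost $L$, which is more than the budget $R$. So some copy does not fail, and that copy is solved. A recursive use of many copies of one hard instance also appears, in a different form, in the work of \citet{GRRS24} on approximate Sperner problems.

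\subsubsection*{The economy}

We use the constants
\[
\epsilon=1-\frac RL,\quad K=2L,\quad g=\left\lceil\frac R\epsilon\right\rceil,\quad
J=Kg,\quad \delta=\frac1{4J},\quad m=4JL .
\]

\paragraph{The tree.}
We build a rooted tree of depth $m$ in which every non-root vertex $y$ has a label $\ell(y)\in\{1,\dots,L\}$. Children come in \emph{blocks}. A block consists of $J$ vertices for each node $w\in V$, all with the same label. The root has one block of children, with label $1$. Every other vertex $x$ of depth less than $m$ has a block with label $\ell(x)$ and, if $\ell(x)<L$, a second block with label $\ell(x)+1$.

The \emph{path} of $y$ consists of $y$ and its ancestors other than the root. The vertices of a path that share a label are consecutive, and form a \emph{segment}.

\paragraph{Courses.}
Every non-root vertex $y$ has a \emph{signal course} $c_y$. Each block carries its own copy of the following objects, for every node $w\in V$.
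\begin{itemize}
\item The set $S_w$ of the signal courses of the $J$ vertices belonging to $w$. It is divided into $K$ parts $S_w^1,\dots,S_w^K$ of $g$ courses each.
\item A set $W_w$ of $K$ further courses. We call it the \emph{switch} of $w$, and also the switch of each of these $J$ vertices.
\item A family of sets of signal courses, called the \emph{tests} of $w$. The output of a NOR gate with inputs $u,v$ has the single test $S_u\cup S_v$. The first output of a SPLIT gate with input $u$ has the $K$ tests $S_u^1,\dots,S_u^K$, and its second output has the single test $S_u$.
\end{itemize}
The depth of a block, and of all its courses, is the depth of its vertices.

\paragraph{Students.}
There are three kinds of groups, arranged in \emph{tiers} $0,\dots,2m$.
\begin{itemize}
\item \emph{Path students} (tier $0$). Each leaf $y$ has a group with the list $B_1(y)\succ\dots\succ B_{\ell(y)}(y)$, where
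\[
B_j(y)=\{c_z : z\text{ is on the path of }y\text{ and }\ell(z)\ge j\}.
\]
\item \emph{Fillers} (tier $2d-1$). Each vertex $y$ of depth $d\ge1$ has a group listing a single bundle. It consists of $c_y$ and the switches of all vertices on the path of $y$ other than $y$ itself.
\item \emph{Testers} (tier $2d$). For each block of depth $d$, each node $w$, each test $F$ of $w$ and each course $o\in W_w$, there is a group listing only $F\cup\{o\}$.
\end{itemize}
Let $\Theta$ be the number of groups, and put $\mu_h=\alpha(2\Theta+2)^{2m+1-h}$. Every group in tier $h$ has $2\mu_h$ students. Consequently, for every $h$,
\begin{equation}\label{eq:tiers}
\alpha+\#\{\text{students in tiers }h+1,\dots,2m\}<\mu_h .
\end{equation}

\paragraph{Capacities.}
A switch course of depth $d$ has capacity $\mu_{2d}$. A signal course $c_y$ of depth $d$ has capacity $n_y+\mu_{2d-1}$, where $n_y$ is the total number of path students of the leaves in the subtree of $y$.

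\medskip
The tree has constant depth and degree at most $2J|V|$, so the economy has size polynomial in $|V|$ and $\alpha$. Bundles have at most $k_0=mK$ courses. For the analysis, fix an $(\alpha,R)$-relaxed equilibrium. Call a switch \emph{open} if its total price is $0$, and \emph{closed} if its total price exceeds $R$. It may be neither.

\subsubsection*{Gate gadgets}

Testers make a switch complementary to its tests, as in the NOT gadget of \citet{OPR}.

\begin{lemma}[Gate gadget]\label{lem:gate}
Consider a node $w$ in some block. If every test of $w$ costs more than $R$, then $W_w$ is open. If some test of $w$ costs at most $1/2$, then $W_w$ is closed.
\end{lemma}
\begin{proof}
Let $d$ be the depth of the block, and let $o\in W_w$. The course $o$ is listed only by testers of $w$ in this block and by fillers of deeper vertices.
\begin{itemize}
\item If every test costs more than $R$, no tester takes $o$, by (E1). The fillers in question are in tiers beyond $2d$, so by \eqref{eq:tiers} the enrollment of $o$ is less than $\mu_{2d}-\alpha$. By (E3), $p(o)=0$.
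\item Suppose a test $F$ costs at most $1/2$. If $p(o)\le1/2$, then by (E2) all $2\mu_{2d}$ testers listing $F\cup\{o\}$ take $o$, which violates (E3). So every course of $W_w$ costs more than $1/2$, and $p(W_w)>K/2=L>R$.\qedhere
\end{itemize}
\end{proof}

Each block defines an assignment: $\val[w]=0$ if $W_w$ is open, $\val[w]=1$ if $W_w$ is closed, and $\val[w]=\bot$ otherwise. We call the block \emph{faithful} if, for every node $w$,
\begin{itemize}
\item when $W_w$ is open, every course in $S_w$ costs less than $\delta$; and
\item when $W_w$ is closed, every course in $S_w$ costs more than $\epsilon$.
\end{itemize}

\begin{lemma}\label{lem:solves}
The assignment of a faithful block solves the circuit.
\end{lemma}
\begin{proof}
If $\val[u]=0$ then $p(S_u)<J\delta=1/4$. If $\val[u]=1$ then every part of $S_u$ costs more than $g\epsilon\ge R$. We now apply Lemma~\ref{lem:gate} to each gate.

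The test of a NOR gate costs less than $1/2$ when both inputs are $0$, and more than $R$ when either input is $1$. Its output is then $1$ or $0$, respectively.

For a SPLIT gate with input $u$, all tests cost less than $1/2$ when $\val[u]=0$, and all cost more than $R$ when $\val[u]=1$. In these cases both outputs equal $1-\val[u]$. Finally, whatever $\val[u]$ is, either some part of $S_u$ costs at most $1/2$, and the first output is $1$, or else $p(S_u)>K/2>R$, and the second output is $0$.
\end{proof}

\subsubsection*{Price amplification}

We next show how a switch controls the much larger signal courses. Let $\pi(y)$ be the total price of the signal courses in the last segment of the path of $y$.

\begin{lemma}[Amplification gadget]\label{lem:amp}
Suppose the switch of $y$ is closed, and the switches of all other vertices on its path are open. Then $\pi(y)>1$.
\end{lemma}
\begin{proof}
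First let $z$ be a proper descendant of $y$, of depth $d'$. The bundle of its fillers contains the switch of $y$, so by (E1) none of them takes it. The remaining students who list $c_z$ are $n_z$ path students and testers of tier $2d'$. By \eqref{eq:tiers}, the enrollment of $c_z$ is less than $n_z+\mu_{2d'-1}-\alpha$. Hence $p(c_z)=0$.

Now suppose that $\pi(y)\le1$. Let $d$ be the depth of $y$, and let $j=\ell(y)$. For a leaf $y'$ in the subtree of $y$, the bundle $B_j(y')$ consists of the courses counted in $\pi(y)$ and the signal courses of some proper descendants of $y$. So it costs $\pi(y)\le1$. By (E2), each path student of $y'$ receives one of $B_1(y'),\dots,B_j(y')$, all of which contain $c_y$. The bundle of the fillers of $y$ costs $p(c_y)\le1$, so they all take $c_y$ too. The enrollment of $c_y$ is therefore at least $n_y+2\mu_{2d-1}$, which violates (E3).
\end{proof}

An open switch, in contrast, does not force its signal courses to be cheap. This is how the gadget can fail. The next lemma limits the total of such failures.

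\begin{lemma}\label{lem:cap}
If the first signal course on the path of $y$ has a positive price, then the signal courses on this path cost at most $R$ in total.
\end{lemma}
\begin{proof}
Suppose they cost more. Let $y_1$ be the first vertex of the path, and let $y'$ be a leaf in the subtree of $y$. Then $B_1(y')$ costs more than $R$, so nobody takes it. Since $\ell(y_1)=1$, no other bundle on the list of $y'$ contains $c_{y_1}$. Thus at most $n_{y_1}-2\mu_0$ path students take $c_{y_1}$. By \eqref{eq:tiers} with $h=0$, its enrollment is less than $n_{y_1}-\alpha$. By (E3) its price is zero, a contradiction.
\end{proof}

\subsubsection*{Finding a faithful block}

\begin{lemma}\label{lem:walk}
Some block is faithful.
\end{lemma}
\begin{proof}
We walk down from the root. At each vertex we \emph{designate} one block of its children. At the root this is the only block. At any other vertex $x$ it is the block with label $\ell(x)$ if $\pi(x)\le1-\epsilon$, and the block with label $\ell(x)+1$ if $\pi(x)>1-\epsilon$. If the designated block contains a vertex $y$ with an open switch and $p(c_y)\ge\delta$, we move to $y$. Otherwise we stop.

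We first check that the designated block exists at every non-root vertex $x$ that we reach. On the path of $x$, every signal course costs at least $\delta$, and every segment but the last costs more than $1-\epsilon$. There are two things that could go wrong.
\begin{itemize}
\item We could have $\ell(x)=L$ and $\pi(x)>1-\epsilon$. Then the signal courses on the path cost more than $L(1-\epsilon)=R$, contradicting Lemma~\ref{lem:cap}.
\item The vertex $x$ could be a leaf. We extend a segment only while it costs less than $1$, so each segment has at most $1/\delta=4J$ vertices. A path of $m=4JL$ vertices must then have $L$ segments of exactly $4J$ vertices each. This gives $\ell(x)=L$ and $\pi(x)\ge1$, which we have just excluded.
\end{itemize}

So the walk stops at some vertex $x$ that has a designated block. Let $y$ be any vertex of this block. If the switch of $y$ is open, then $p(c_y)<\delta$, because the walk stopped. If it is closed, then $\pi(y)>1$ by Lemma~\ref{lem:amp}. Either $y$ begins a segment and $\pi(y)=p(c_y)$, or $\pi(y)=\pi(x)+p(c_y)$ with $\pi(x)\le1-\epsilon$. In both cases $p(c_y)>\epsilon$. Hence the block is faithful.
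\end{proof}

By Lemmas~\ref{lem:solves} and~\ref{lem:walk}, we can solve the circuit by trying the assignment of every block. This proves Proposition~\ref{prop:main}.

For Theorem~\ref{thm:hard}(a), choose a rational $R$ with $1+\beta\le R<L$. The number $M$ of courses does not depend on $\alpha$, so we may take $\alpha=\lceil\sqrt{k_0M/2}\,\rceil$. Every $(\sqrt{kM/2},\beta)$-CEEI of $\cE(\alpha)$ is then an $(\alpha,R)$-relaxed equilibrium.

\subsubsection*{Bundles of size three}

Large bundles can be traded for longer lists. The following lemma is proved in Appendix~\ref{app:three}.

\begin{lemma}\label{lem:three}
Fix positive integers $R,L,k_0$, and let $T=8k_0R+4$. Let $\cE$ be an economy with $\Theta$ groups, lists of length at most $L$, and bundles of size at most $k_0$. One can construct in polynomial time an economy $\cE'$ with bundles of size at most $3$ and lists of length at most $L(2k_0T+1)$, whose courses are those of $\cE$ and at most $\Theta Lk_0(T+1)$ new ones, with the following property.

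Let $\alpha$ be a positive integer, and put
\[
\eta=Lk_0(T+1)\alpha,\qquad \alpha'=\alpha+\Theta(2L+1)\eta .
\]
Suppose that every group of $\cE$ has more than $\eta$ students. If $p$ is the price vector of an $(\alpha,R-1)$-CEEI of $\cE'$, then $2p$, restricted to the courses of $\cE$, is the price vector of an $(\alpha',2R)$-relaxed equilibrium of $\cE$.
\end{lemma}

For Theorem~\ref{thm:hard}(b), let $R=\lceil1+\beta\rceil$ and $L=2R+1$. Use Proposition~\ref{prop:main} with list length $L$ and with $2R$ in place of $R$, and apply Lemma~\ref{lem:three} to the resulting economy. Neither $\Theta$ nor the number $M'$ of courses in $\cE'$ depends on the error parameter. We may therefore set $\alpha=\lceil\sqrt{3M'/2}\,\rceil$ first, and then take $\cE=\cE(\alpha')$. Its groups have at least $2\alpha'>\eta$ students. So the prices of any $(\sqrt{3M'/2},\beta)$-CEEI of $\cE'$ yield a solution of the circuit. This completes the proof of Theorem~\ref{thm:hard}.\qed

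\begin{rem}[Larger clearing error]
In both reductions $N\le\alpha P$, where $P$ is polynomial in the size of the circuit. For a constant $0<\zeta<1$, taking $\alpha\ge P^{1/\zeta}$ gives $N^{1-\zeta}\le\alpha$. Hence the hardness persists when a clearing error of $N^{1-\zeta}$ is allowed.
\end{rem}

\begin{rem}[Growing $\beta$]\label{rem:growing}
The construction and its analysis do not require $R$ to be constant; only the size bound does. With $L=2R$ we have $m=O(R^3)$, $\Theta=(R|V|)^{O(m)}$ and $N=\Theta^{O(m)}$. Taking $R=\lceil\log^2|V|\rceil$ gives $\log N=O(\log^{13}|V|)$, so $(\log N)^{1/7}\le R-1$ for large circuits. A polynomial-time algorithm for $\beta=(\log N)^{1/7}$ would therefore solve all of $\PPAD$ in quasipolynomial time.
\end{rem}

\section{A Matching Algorithm}

We now show that the hardness disappears as soon as the budget ratio reaches the length of the lists.

\begin{thm}\label{thm:alg}
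There is a polynomial-time algorithm that, given an integer $L\ge2$ and an economy with lists of length at most $L$, computes a $(\sqrt{kM/2},L-1)$-CEEI.
\end{thm}

\subsubsection*{Comparison to Theorem \ref{thm:hard}}
A solution for some $\beta$ is also a solution for every larger $\beta$. So for each fixed $L\ge2$, Theorems~\ref{thm:hard}(a) and~\ref{thm:alg} classify all constants $\beta>0$, including the boundary value $L-1$. Theorem~\ref{thm:alg} does not require $L$ or $k$ to be constant.

\subsection{Proof}

We maximize the total Borda score by linear programming, read prices from the dual, and round. The ingredients are familiar. Linear programs over rank scores were studied as assignment mechanisms by \citet{Fea11}, and \citet{NTV25} use duality to support efficient assignments of bundles with unequal budgets. The rounding is the variance argument of \citet{Budish11}, derandomized as in \citet{OPR}. What we add is the bound $L$ on the budget ratio.

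\subsubsection*{The linear program}
Let the list of student $i$ be $B_{i,1}\succ\dots\succ B_{i,L_i}$, and put $B_{i,L_i+1}=\emptyset$. Give $B_{ij}$ the score $r_{ij}=L_i+1-j$. Consider maximizing $\sum_{i,j}r_{ij}x_{ij}$ over the polytope
\[
x\ge0,\qquad \sum_jx_{ij}=1\ \text{ for all }i,\qquad
\sum_{i,j\,:\,c\in B_{ij}}x_{ij}\le q_c\ \text{ for all }c .
\]
The dual has variables $p(c)\ge0$ and $\lambda_i$, and constraints $p(B_{ij})+\lambda_i\ge r_{ij}$. The empty bundle gives $\lambda_i\ge0$. For optimal primal and dual solutions, complementary slackness says that courses with positive price are exactly full, and that whenever $x_{ij}>0$,
\begin{equation}\label{eq:cs}
p(B_{ij})=r_{ij}-\lambda_i,\qquad
p(B_{ij'})\ge p(B_{ij})+r_{ij'}-r_{ij}\quad\text{for all }j'<j .
\end{equation}
So a chosen bundle costs at most $L$, and each better bundle costs at least $1$ more. This is almost what we need, but a better bundle of price exactly $1$ would be affordable. The next lemma removes this tie.

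\begin{lemma}\label{lem:prices}
One can compute in polynomial time a vertex $x$ of the polytope and prices $p$ such that $x$ exactly fills every course with positive price and, whenever $x_{ij}>0$,
\[
p(B_{ij})\le L,\qquad p(B_{ij'})>\max\{1,p(B_{ij})\}\quad\text{for all }j'<j .
\]
\end{lemma}
\begin{proof}
Let $(p^*,\lambda^*)$ be an optimal dual solution, and let
\[
I=\{i: L_i=L\text{ and }\lambda_i^*=0\}.
\]
Obtain new scores $r'$ by lowering $r_{i1}$ to $L-\theta$ for every $i\in I$. Here $\theta=1/(2N\Delta^2)$ and $\Delta=(N+M)!$. Compute an optimal vertex $x$ and an optimal dual solution $(p',\lambda')$ for the scores $r'$.

The constraint matrix has entries in $\{0,1\}$, so the coordinates of any vertex have a common denominator of at most $\Delta$. Distinct objective values of vertices under $r$ thus differ by at least $1/\Delta^2$. Passing to $r'$ lowers each value by at most $N\theta$. Hence $x$ is optimal for $r$ as well, and \eqref{eq:cs} holds both for $(r,p^*,\lambda^*)$ and for $(r',p',\lambda')$.

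Let $\bar p=(p^*+p')/2$. Every course with positive price under $\bar p$ is exactly full. Suppose that $x_{ij}>0$ and $j'<j$.
\begin{itemize}
\item We have $\bar p(B_{ij'})>\bar p(B_{ij})$, since both $r$ and $r'$ strictly decrease along each list.
\item We have $\bar p(B_{ij'})\ge1$. This follows from \eqref{eq:cs} unless $i\in I$ and $j'=1$. In that case dual feasibility gives $p^*(B_{i1})\ge L\ge2$, which suffices.
\end{itemize}
Moreover, $\bar p(B_{ij})<L$ whenever $x_{ij}>0$. This is clear from \eqref{eq:cs} if $r_{ij}<L$. If $r_{ij}=L$, then $j=1$ and $L_i=L$, so either $\lambda_i^*>0$ or $r'_{ij}<L$.

Finally, let $\rho$ be the largest of $1$ and the numbers $\bar p(B_{ij})$ with $x_{ij}>0$. Then $\rho<L$, and $p=(L/\rho)\,\bar p$ has the required properties.
\end{proof}

\subsubsection*{Rounding}
Take $x$ and $p$ from Lemma~\ref{lem:prices}. We will assign each student $i$ some bundle $B_{ij}$ with $x_{ij}>0$, and give her the budget $\max\{1,p(B_{ij})\}\in[1,L]$. By the lemma, this bundle is her favorite among those she can afford. It remains to choose the bundles so that the clearing error is small.

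Let $\sigma_i$ be the number of indices $j$ with $x_{ij}>0$. A vertex has at most $N+M$ nonzero coordinates, so $\sum_i(\sigma_i-1)\le M$. Let $Y_i$ be the indicator vector of a bundle drawn from the distribution $x_i$, and let $Y_i'$ be an independent copy. Two bundles differ in at most $2k$ courses, so
\[
v_i:=\mathbb E\|Y_i-\mathbb EY_i\|_2^2=\tfrac12\,\mathbb E\|Y_i-Y_i'\|_2^2
\le k\Bigl(1-\frac1{\sigma_i}\Bigr)\le\frac{k(\sigma_i-1)}2 .
\]
Process the students in turn, maintaining the sum $D$ of the deviations $Y_i-\mathbb EY_i$ chosen so far. Since $\mathbb E\|D+Y_i-\mathbb EY_i\|_2^2=\|D\|_2^2+v_i$, some bundle in the support of $x_i$ increases $\|D\|_2^2$ by at most $v_i$, and we choose it. At the end $\|D\|_2^2\le kM/2$. The fractional assignment $x$ respects all capacities and fills all courses with positive price, so $|z_c|\le|D_c|$ for every course $c$. The clearing error is therefore at most $\sqrt{kM/2}$.\qed

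\section{Discussion}

We have determined the complexity of A-CEEI for every constant value of the budget inequality $\beta$. With unrestricted lists no constant makes the problem tractable, unless all of $\PPAD$ is. With lists of length $L\ge2$ the problem changes from $\PPAD$-complete to polynomial exactly at budget ratio $L$. At that ratio a linear program suffices, although we make no claim that it keeps the fairness and incentive properties that Budish derives from nearly equal budgets.

Some questions remain. Our hardness result needs bundles of size three, and we do not know what happens for size two. The sharp threshold in Theorem~\ref{thm:hard}(a) uses a bundle size that depends on $L$ and $\beta$, so the threshold may be lower when $k$ is also small. Finally, the degree of the polynomial in our reduction grows with $\beta$, and Remark~\ref{rem:growing} reaches only a power of $\log N$. Is the problem still hard when $\beta$ is a small power of $N$?

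\appendix

\section{Bundles of size three for Theorem \ref{thm:hard}}
\label{app:three}

We prove Lemma~\ref{lem:three}. Each bundle is replaced by a single proxy course. Additional students, who choose between a proxy and what it stands for, tie the price and the enrollment of the proxy to those of the bundle.

\subsection{Construction}

The courses of $\cE$ keep their capacities. Consider a group of $n$ students and a bundle $B=\{c_1,\dots,c_s\}$ on its list. Introduce new \emph{proxy} courses $u_1,\dots,u_s$, private to this group and this bundle. The proxy $u_r$ stands for the set $P_r$, where
\[
P_1=\{c_1\},\qquad P_r=\{u_{r-1},c_r\}\quad(2\le r\le s).
\]
Put $\nu_r=4^{s-r+1}n$, and give $u_r$ capacity $T\nu_r$. For each $r$, introduce $T$ more courses $a_1,\dots,a_T$, private to $u_r$ and each of capacity $\nu_r$. The \emph{ruler} of $u_r$ is the sequence of bundles
\[
\{u_r,a_1\}\succ P_r\cup\{a_1\}\succ\{u_r,a_2\}\succ P_r\cup\{a_2\}\succ\dots\succ\{u_r,a_T\}\succ P_r\cup\{a_T\}.
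\]

The new list of the group begins with all its rulers, those of each bundle appearing in the order $r=1,\dots,s$. It ends with the original list, with each bundle $B$ replaced by the singleton $\{u_s\}$ of its last proxy. We enlarge the group by $T\nu_r$ students for each of its rulers. The bounds on bundle sizes, list lengths and new courses in Lemma~\ref{lem:three} are immediate.

Note that every bundle that contains $u_r$ and is outside the ruler of $u_r$ comes later in the same list.

\subsection{Analysis of a ruler}

Fix an $(\alpha,R-1)$-CEEI of $\cE'$ and a group. Call a student of the group a \emph{main} student if her bundle is in none of the rulers. Recall that the group has at most $Lk_0$ rulers, and that $\alpha\le\eta<n$. Consider one ruler, and write $u,P,\nu$ for $u_r,P_r,\nu_r$.

\begin{lemma}\label{lem:population}
The number of students whose bundle is in the ruler is within $T\alpha$ of $T\nu$. Consequently, the number of main students is within $\eta$ of $n$.
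\end{lemma}
\begin{proof}
Each student in the ruler takes exactly one course $a_t$, so there are at most $T(\nu+\alpha)$ of them. Summing this over all rulers shows that there are at least $n-\eta>0$ main students.

If every $a_t$ has a positive price, the lower bound $T(\nu-\alpha)$ follows from (E3). Suppose instead that $p(a_t)=0$ for some $t$. A student whose bundle comes after the ruler cannot afford $\{u,a_t\}$, so $p(u)$ exceeds her budget. Since main students exist, $p(u)>0$, and $u$ has enrollment at least $T\nu-\alpha$. Also, nobody outside the ruler takes $u$. So the ruler holds at least $T\nu-\alpha$ students.
\end{proof}

\begin{lemma}\label{lem:proxy-price}
With $\gamma=1/(2k_0)$, we have $p(u)\le p(P)+\gamma$.
\end{lemma}
\begin{proof}
Suppose not. Then $p(u)>0$, so at least $T\nu-\alpha$ students take $u$. At most $T\nu/2$ of them are outside the ruler. Indeed, for $r<s$ these students are in the next ruler, which holds at most $2T\nu_{r+1}=T\nu/2$ students. For $r=s$ they are main students, of whom there are at most $2n=\nu/2$.

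So at least $T\nu/2-\alpha$ students take bundles of the form $\{u,a_t\}$. Each $a_t$ has enrollment at most $\nu+\alpha$, and $\alpha\le\nu/4$. Hence $\{u,a_t\}$ is taken for at least $(2T-1)/5\ge T/4$ indices $t$.

Let $t<t'$ be two such indices. A student who takes $\{u,a_{t'}\}$ cannot afford $P\cup\{a_t\}$. Therefore $p(P)+p(a_t)>p(u)+p(a_{t'})$, which gives $p(a_t)>p(a_{t'})+\gamma$. The smallest such index then has $p(a_t)>(T/4-1)\gamma=R$. This is impossible, because somebody takes $a_t$.
\end{proof}

\begin{lemma}\label{lem:proxy-flow}
Let $f$ be the number of students who take a bundle $P\cup\{a_t\}$ of the ruler, and let $e$ be the number of students outside the ruler who take $u$. Then $|e-f|\le(T+1)\alpha$. If $f>0$, then $p(P)<p(u)$.
\end{lemma}
\begin{proof}
A student who takes $P\cup\{a_t\}$ cannot afford $\{u,a_t\}$, which proves the last claim. The enrollment of $u$ equals the number of students in the ruler plus $e-f$. By Lemma~\ref{lem:population} and (E3), we have $e-f\le(T+1)\alpha$. If $p(u)>0$, they also give $e-f\ge-(T+1)\alpha$. If $p(u)=0$, then $f=0$, so $e-f\ge0$.
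\end{proof}

\subsection{From $\cE'$ back to $\cE$}

Consider a bundle $B=\{c_1,\dots,c_s\}$ on the original list of a group. Let $e_B$ be the number of main students who take its singleton $\{u_s\}$, and let $e_r,f_r$ be the quantities of Lemma~\ref{lem:proxy-flow} for the ruler of $u_r$. Then $e_r=f_{r+1}$ for $r<s$, and $e_s=e_B$. Chaining the last two lemmas along $r$ gives three facts.
\begin{enumerate}
\item[(i)] The rulers of $B$ contribute exactly $f_r$ to the enrollment of $c_r$, and $|f_r-e_B|\le k_0(T+1)\alpha\le\eta$.
\item[(ii)] $p(u_s)\le p(B)+k_0\gamma=p(B)+1/2$.
\item[(iii)] If $e_B>\eta$, then every $f_r$ is positive, and so $p(B)<p(u_s)\le R$.
\end{enumerate}

We now build an assignment for $\cE$ at prices $2p$. Start with the main students. Give the bundle $B$ to each one who took its singleton, and the empty bundle to each one who took nothing. By (i), this changes the enrollment of each course of $\cE$ by at most $\Theta L\eta$. Condition (E2) holds for these students: if $2p(B)\le1$, then by (ii) the singleton of $B$ costs at most $1$, so each of them took it or an earlier singleton.

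Next, in each group discard the students holding a bundle with $p(B)>R$. By (iii) there are at most $L\eta$ of them. Then discard or add students until the group has exactly $n$ members. Give each added student her favorite bundle $B$ with $2p(B)\le1$, possibly the empty one. By Lemma~\ref{lem:population}, each group loses at most $(L+1)\eta$ students and gains at most $(L+1)\eta$.

The resulting assignment satisfies (E1) with bound $2R$ and (E2) at prices $2p$. It satisfies (E3) with error
\[
\alpha+\Theta L\eta+\Theta(L+1)\eta=\alpha' .
\]
This proves Lemma~\ref{lem:three}.\qed

\end{document}
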